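\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\cut}{\mathrm{cut}}
\def\setof#1#2{\{#1\, : \,#2\}}

\title{A congruence identity with no Mal'cev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We construct a lattice identity in three variables such that the varieties whose congruence lattices satisfy it do not form a Mal'cev class. This gives a negative answer to a problem posed by Gr\"atzer in 1970. The identity has no Mal'cev condition even among locally finite varieties. We also prove that deciding whether a finitely presented variety satisfies it is $\Pi^0_2$-complete, so the quantifier form of the Pixley--Wille theorem cannot be simplified.

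\section{Introduction}

A lattice identity is a {\it congruence identity} of a variety if it holds in the congruence lattice of each member. The theorems of B. J\'onsson \cite{Jon} and A. Day \cite{Day} translate two congruence identities, distributivity and modularity, into the existence of terms. Recall that a {\it strong Mal'cev condition} asks for finitely many terms satisfying a given finite set of identities. A {\it Mal'cev condition} is the disjunction of a sequence of successively weaker strong Mal'cev conditions, and the varieties satisfying it form a {\it Mal'cev class}.

For an arbitrary lattice identity, A. Pixley and R. Wille obtained a description with one more quantifier (see also \cite[Theorem 6.111]{ALV}).

\begin{theorem}\cite{Pix,Wil}\label{PW}
Let $\lambda$ be a lattice identity. There is a computable family of strong Mal'cev conditions $U_{k,l}$ such that, for every variety $\V$, the following are equivalent:
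\begin{itemize}
\item[(i)] $\lambda$ is a congruence identity of $\V$.
\item[(ii)] For every $k$ there exists $l$ such that $\V$ satisfies $U_{k,l}$.
\end{itemize}
\end{theorem}

In the paper that introduced the notion of a Mal'cev condition, G. Gr\"atzer \cite{Gra} raised the problem of whether {\it every congruence identity is equivalent to a Mal'cev condition}. We refer to \cite{CH} for its history. R. Freese and R. McKenzie found Mal'cev conditions for an infinite family of identities \cite{FM}. G. Cz\'edli and E. K. Horv\'ath then gave a positive answer for all the identities that imply congruence modularity \cite{CH}, and their conditions were sharpened in joint work with P. Lipparini \cite{CHL}. Beyond modularity, K. Kearnes and E. Kiss proved that the varieties satisfying {\it some} non-trivial congruence identity form a Mal'cev class \cite{KK}.

The answer is also positive relative to congruence permutable varieties, where joins are relational products and one strong condition suffices. This settles the problem for left quasigroups: M. Bonatto and S. Fioravanti showed that their Taylor varieties, and hence those with a non-trivial congruence identity, have a Mal'cev term \cite[Theorem 3.2]{BF}. To our knowledge the general problem has remained open.

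In this paper we solve Gr\"atzer's problem in the negative. In Theorem \ref{main} we give an explicit lattice identity $\varepsilon$ in seven variables that is not equivalent to any Mal'cev condition, even among locally finite varieties. More precisely, $\varepsilon$ is a congruence identity of a locally finite variety $\V$, but for every $N$ it fails in the congruence lattice of a finite algebra that satisfies all the identities of $\V$ in fewer than $N$ variables.

We then sharpen the result in two ways. In Theorem \ref{three} we obtain an identity $\varepsilon^*$ with the same properties in three variables, the least possible number. In Theorem \ref{complexity} we prove that the finite presentations of varieties satisfying $\varepsilon$ (resp. $\varepsilon^*$) form a $\Pi^0_2$-complete set. This matches the upper bound given by Theorem \ref{PW}. For distributivity and modularity the corresponding sets are recursively enumerable.

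The idea of the construction is the following. Our algebras are chains of abelian groups, and $\varepsilon$ can fail only if the join of two congruences connects the two ends of the chain. A connecting path with few steps must jump over a long interval. We add operations that detect such a jump and use it to repair the failure. Any finitely many of these operations are fooled by a path with many small steps.

The way congruences are pulled back along the chain comes from S. V. Polin's variety \cite{Pol} and its analysis by Day and Freese \cite{DF}. The underlying algebras are P{\l}onka sums \cite{Plo}. We also use the classical fact that lattice identities detect the characteristic of a ring (see \cite{HC}), and the standard compactness property of Mal'cev classes \cite{Tay}.

\subsection*{Notation and terminology}

Undefined notions of universal algebra can be found in \cite{ALV}. We write $\Con(A)$ for the congruence lattice of $A$, $\V(A)$ for the variety generated by $A$, and $\Mod(\Sigma)$ for the variety defined by a set of identities $\Sigma$. The equality relation and the full relation on any set are written $0$ and $1$, and $\circ$ is the relational product. The symbol $[\mu,\nu]$ always means an interval.

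Lattice inequalities are regarded as identities. We say that a variety {\it satisfies} a lattice identity if it is one of its congruence identities. If $X\subseteq A$ is a union of blocks of $\nu\in\Con(A)$, then restriction to $X$ is a lattice homomorphism from $[0,\nu]$ to the lattice of equivalence relations on $X$. We use this fact several times.

\section{Clifford monoids with operators}

We start with a general observation on algebras that have a majority operation on a retract. The {\it fibres} of a map are the blocks of its kernel.

\begin{lemma}\label{fibres}
Let $A$ be an algebra with terms $o$ and $m$ satisfying
\begin{equation}\label{maj}
o(o(x))\approx o(x)\approx m(x,x,y)\approx m(x,y,x)\approx m(y,x,x).
\end{equation}
Let $\mu\leq\nu$ be the values, at the same tuple of congruences of $A$, of two lattice terms that agree in all distributive lattices. Then:
\begin{itemize}
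\item[(i)] if $a\,\nu\,b$ then $o(a)\,\mu\,o(b)$.
\item[(ii)] Restriction to the fibres of $o$ in $A/\mu$ embeds $[\mu,\nu]$ into the product of the lattices of equivalence relations on these fibres.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Restriction of congruences to $o(A)$ preserves meets. It also preserves joins, because $o$ maps a path between two elements of $o(A)$ to a path inside $o(A)$ with the same ends. The restrictions are compatible with $o(m(x,y,z))$, which is a majority operation on $o(A)$, so they form a distributive lattice. Hence $\mu$ and $\nu$ agree on $o(A)$, and the claim follows.

(ii) By (i) the fibres of $o$ in $A/\mu$ are unions of blocks of $\nu/\mu$. So the restriction maps are lattice homomorphisms, and together they separate the congruences below $\nu/\mu$.
\end{proof}

We shall use the following form of the {\it Fano identity}:
\begin{equation}\label{Fano}\tag{F}
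(\zeta_1\vee\zeta_2)\wedge(\zeta_3\vee\zeta_4)\leq
\big((\zeta_1\vee\zeta_3)\wedge(\zeta_2\vee\zeta_4)\big)\vee
\big((\zeta_1\vee\zeta_4)\wedge(\zeta_2\vee\zeta_3)\big).
\end{equation}
Throughout the paper $M=\ZZ_4^3$, with standard basis $e_1,e_2,e_3$, and
$$H_1=\langle e_1\rangle,\quad H_2=\langle e_2\rangle,\quad H_3=\langle e_3\rangle,\quad H_4=\langle e_1+e_2+e_3\rangle.$$

\begin{lemma}\label{fano lemma}
The identity \eqref{Fano} holds in the subgroup lattice of every elementary abelian $2$-group. It fails for the subgroups $H_1,\ldots,H_4$ of $M$.
\end{lemma}

\begin{proof}
In an elementary abelian $2$-group, let $x=h_1+h_2=h_3+h_4$ with $h_i$ in the $i$th subgroup. Then $x$ is the sum of $h_1+h_3=h_2+h_4$ and $h_1+h_4=h_2+h_3$, which proves \eqref{Fano}.

In $M$ the left-hand side is $\langle e_1+e_2\rangle$ and the right-hand side is $\langle e_1+e_3,e_2+e_3\rangle$. The latter does not contain $e_1+e_2$, since $2e_3\neq0$.
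\end{proof}

Consider the lattice terms
\begin{align*}
\sigma&=\alpha\wedge(\beta\vee\gamma),\\
\rho&=\alpha\wedge\big(\beta\vee(\alpha\wedge\delta)\big),\qquad\text{where }\ \delta=\gamma\vee\big(\beta\wedge(\alpha\vee\gamma)\big).
\end{align*}
In every lattice $\rho\leq\sigma$. In a modular lattice $\delta=(\beta\vee\gamma)\wedge(\alpha\vee\gamma)$, so $\alpha\wedge\delta=\sigma$ and $\rho=\sigma$.

We define $\varepsilon$ to be the identity in the variables $\alpha,\beta,\gamma,\zeta_1,\ldots,\zeta_4$ obtained from \eqref{Fano} by the substitution
$$\zeta_i\mapsto\rho\vee(\sigma\wedge\zeta_i)\qquad(1\leq i\leq4).$$
Thus a lattice satisfies $\varepsilon$ if and only if the interval $[\rho,\sigma]$ satisfies \eqref{Fano} for every choice of $\alpha,\beta,\gamma$.

Let $\B$ be the variety of commutative monoids with an additional unary operation $\tau$ and an additional ternary operation $m$ satisfying
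\begin{gather}
x^5\approx x,\tag{B1}\label{B1}\\
m(x,x,y)\approx m(x,y,x)\approx m(y,x,x)\approx x^4,\tag{B2}\label{B2}\\
x^4\,\tau(xy^4)\approx x^2\,\tau(x^4y^4).\tag{B3}\label{B3}
\end{gather}
By \eqref{B1} the underlying monoids are Clifford monoids. Namely, $x^4$ is always idempotent, and for every idempotent $t$ the set $G_t=\setof{x}{x^4=t}$ is an abelian group with neutral element $t$. Lemma \ref{fibres} applies with $o(x)=x^4$, and the fibres are the groups $G_t$.

Let $A$ be an algebra with a reduct in $\B$. We say that $A$ is {\it switching} if
$$(s,t)\in\beta\vee\gamma\quad\Longrightarrow\quad(s,\,s\tau(t))\in\beta\circ\gamma$$
for all $\beta,\gamma\in\Con(A)$ and all idempotents $s,t$ of the monoid.

\begin{proposition}\label{criterion}
If $A$ is switching then $\Con(A)$ satisfies $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta,\gamma\in\Con(A)$. We first prove that
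\begin{equation}\label{squares}
a\,\sigma\,b\quad\Longrightarrow\quad a^2\,\rho\,b^2.
\end{equation}
By Lemma \ref{fibres}(i) we have $a^4\,\rho\,b^4$, so $a\,\rho\,ab^4$ and $b\,\rho\,a^4b$. Replacing $a,b$ by $ab^4,a^4b$, we can assume that $a^4=b^4=s$.

Choose a path $a=x_0,\ldots,x_l=b$ whose steps lie in $\beta\cup\gamma$, and let $t=x_0^4\cdots x_l^4$. Then $st=t$ and $(s,t)\in\beta\vee\gamma$. The path $x_0t,\ldots,x_lt$ lies in the group $G_t$, where congruences permute, so $(at,bt)\in\beta\circ\gamma$. Put $e=\tau(t)$ and apply the polynomial $x\mapsto s\tau(x)$. By \eqref{B3} it maps $at$ to $a^2e$ and $bt$ to $b^2e$. Hence
$$a^2e\ \beta\ c\ \gamma\ b^2e$$
for some $c\in A$. Since $a^2e\,\alpha\,b^2e$, the pair $(a^2e,c)$ lies in $\beta\wedge(\alpha\vee\gamma)$. Therefore $a^2e\,\delta\,b^2e$.

As $A$ is switching, there is $u\in A$ with $s\,\beta\,u\,\gamma\,se$. Multiplying by $a^2$ and by $b^2$ we get
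$$a^2\ \beta\ a^2u\ \gamma\ a^2e,\qquad b^2\ \beta\ b^2u\ \gamma\ b^2e.$$
Since $\gamma\leq\delta$, it follows that $(a^2u,b^2u)\in\alpha\wedge\delta$. So $(a^2,b^2)\in\alpha\wedge(\beta\vee(\alpha\wedge\delta))=\rho$, which proves \eqref{squares}.

By \eqref{squares}, the restriction of $\sigma/\rho$ to each group $G_t$ of $A/\rho$ is the coset relation of an elementary abelian $2$-subgroup. By Lemma \ref{fibres}(ii) the interval $[\rho,\sigma]$ embeds into the product of the subgroup lattices of these subgroups. It satisfies \eqref{Fano} by Lemma \ref{fano lemma}.
\end{proof}

\section{Congruence identities and Mal'cev classes}

In this section we construct a switching algebra $A_\infty$ and finite algebras $A_N$ that approximate it, but whose congruence lattices fail $\varepsilon$. We begin with the chains of idempotents. For an integer $N\geq1$ consider the sets of ordinals
\begin{align*}
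C_N&=\{0,1,\ldots,20N+19\}\cup\{\omega,\omega+1,\ldots,\omega+5\},\\
C_\infty&=\{0,1,2,\ldots\}\cup\{\omega,\omega+1,\ldots,\omega+5\}.
\end{align*}
The parity of $\omega+j$ is the parity of $j$. For finite $N$, let $P$ be the equivalence on $C_N$ that pairs each even element with its successor in $C_N$. Let $Q$ be the equivalence that pairs each odd element other than $\omega+5$ with its successor in $C_N$. So $P\wedge Q=0$ and $P\vee Q=1$.

A map $C_N^I\to C_N$, where $I$ is any set, is {\it admissible} if it preserves both $P$ and $Q$. Admissible maps are closed under composition. The blocks of $P$ and $Q$ are intervals of a finite chain, so the maximum and the minimum of any non-empty family of arguments are admissible.

Let $\cut(z)=\min(4,\max(0,z))$ for $z\in\ZZ$. We define maps $\psi,b_i,d_i,u_i\colon C_\infty\to\{0,\ldots,4\}$ for $i\geq1$. If $s$ is finite, then $\psi(s)=0$ and
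\begin{align*}
b_i(s)&=\min\big(\cut(s-20i),\,\cut(20i+19-s)\big),\\
d_i(s)&=\cut(20i+9-s),\\
u_i(s)&=\cut(s-20i-10).
\end{align*}
If $s=\omega+j$, then $\psi(s)=\cut(j)$, $b_i(s)=d_i(s)=0$ and $u_i(s)=4$.

The map $b_i$ vanishes outside $[20i,20i+19]$ and equals $4$ on the interval $Z_i=[20i+4,20i+15]$. The map $d_i$ equals $4$ below $Z_i$, the map $u_i$ equals $4$ above $Z_i$, and $\min(d_i(s),u_i(s))=0$ for every $s$.

Let $R=((s_j,t_j))_{j\in I}$ be a non-empty family of pairs of elements of $C_\infty$. We call the elements $s_j$ and $t_j$ the {\it entries} of $R$. We say that $R$ {\it contains a path from $s$ to $t$} if there are $s=r_0,r_1,\ldots,r_l=t$ such that every $(r_{j-1},r_j)$ occurs in $R$. Put
$$B_i(R)=\max_{j\in I}\max\big(b_i(s_j),b_i(t_j)\big),\qquad
J_i(R)=\max_{j\in I}\min\big(d_i(s_j),u_i(t_j)\big).$$
Thus $B_i(R)=4$ if $R$ has an entry in $Z_i$, and $J_i(R)=4$ if some pair of $R$ jumps upwards over $Z_i$. For $1\leq N\leq\infty$ we define
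\begin{align*}
h_N(R)&=\max_{i}\ \min\big(B_1(R),\ldots,B_{i-1}(R),J_i(R)\big),\\
\Gamma_N(s,t,R)&=\max\big(s,\ \min(\psi(t),h_N(R))\big),
\end{align*}
where $i$ ranges over the integers with $1\leq i\leq N$.

\begin{lemma}\label{switch}
Let $N$ be finite. Then:
\begin{itemize}
\item[(i)] the maps $\psi$ and $\Gamma_N$ are admissible on $C_N$, for every index set $I$.
\item[(ii)] If $s_j=t_j$ for every $j$, then $\Gamma_N(s,t,R)=\Gamma_\infty(s,t,R)=s$.
\item[(iii)] If $R$ has fewer than $N$ distinct entries greater than $4$, then $\Gamma_N(s,t,R)=\Gamma_\infty(s,t,R)$.
\item[(iv)] If $R$ has finitely many distinct entries and contains a path from $s$ to $t$, then $\Gamma_\infty(s,t,R)=\max(s,\psi(t))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Identify $C_N$ with an interval of $\ZZ$ by $\omega+j\mapsto20N+20+j$. Then $\psi(s)=\cut(s-20N-20)$, and for $i\leq N$ the displayed formulas for $b_i,d_i,u_i$ are valid on all of $C_N$. The two pairings $\{2z,2z+1\}$ and $\{2z-1,2z\}$ of $\ZZ$ are preserved by $\cut$, by $s\mapsto s-c$ for even $c$, and by $s\mapsto c-s$ for odd $c$. So $\psi,b_i,d_i,u_i$ are admissible. The map $\Gamma_N$ is built from them by maxima and minima.

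(ii) In this case $J_i(R)=0$ for every $i$.

(iii) One of the $N$ disjoint intervals $[20i,20i+19]$ with $1\leq i\leq N$ contains no entry of $R$. For this $i$ we have $B_i(R)=0$, so all the terms of index greater than $i$ in $h_\infty(R)$ vanish.

(iv) The claim is clear if $\psi(t)\leq s$. Otherwise $s\leq3$ and $t>\omega$. Let $i$ be the least index such that $Z_i$ contains no entry of $R$. Then $B_1(R)=\ldots=B_{i-1}(R)=4$. The path starts below $Z_i$ and ends above it, so one of its steps jumps upwards over $Z_i$. Hence $J_i(R)=4$ and $h_\infty(R)=4$.
\end{proof}

We now attach a group to each element of the chain. Consider the increasing family of subgroups of $M$ given by
$$K_s=\begin{cases}0&\text{if }s\leq3,\\ 2M&\text{if }4\leq s\leq\omega+4,\\ M&\text{if }s=\omega+5.\end{cases}$$
For $1\leq N\leq\infty$, the universe of $A_N$ consists of the pairs $(s,a)$, where $s\in C_N$ and $a\in M$ is taken modulo $K_s$. We call $s$ the {\it position} of $x=(s,a)$ and denote it by $|x|$. The neutral element is $(0,0)$, and the other operations are
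\begin{align*}
(s,a)\cdot(t,b)&=(\max(s,t),\,a+b),\\
\tau(s,a)&=(\psi(s),\,2a),\\
m(x,y,z)&=(\mathrm{median}(|x|,|y|,|z|),\,0),\\
g_k(x_1,y_1,\ldots,x_k,y_k)&=\Big(\Gamma_N\big(|x_1|,\,|y_k|,\,((|x_j|,|y_j|))_{1\leq j\leq k}\big),\,0\Big)
\end{align*}
for every $k\geq1$. The operation $\tau$ is well defined because $2K_s\subseteq K_{\psi(s)}$.

The identities \eqref{B1} and \eqref{B2} clearly hold. If $x=(s,a)$ and $r=\max(s,|y|)$, then both sides of \eqref{B3} are equal to $(\max(s,\psi(r)),2a)$. So every $A_N$ has a reduct in $\B$.

\begin{proposition}\label{limit}
Let $\V=\V(A_\infty)$. Then:
\begin{itemize}
\item[(i)] $\V$ satisfies $\varepsilon$.
\item[(ii)] For finite $N$, the algebra $A_N$ satisfies every identity of $\V$ in fewer than $N$ variables.
\item[(iii)] $\V$ is locally finite.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{switch}(ii) and (iv), for every $k$ the variety $\V$ satisfies
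\begin{align*}
g_k(x_1,x_1,x_2,x_2,\ldots,x_k,x_k)&\approx x_1^4,\\
g_k(x_0,x_1,x_1,x_2,\ldots,x_{k-1},x_k)&\approx x_0^4\,\tau(x_k^4).
\end{align*}
Let $A\in\V$, let $\beta,\gamma\in\Con(A)$, and let $s,t$ be idempotents with $(s,t)\in\beta\vee\gamma$. Choose a path
$$s=a_1\ \beta\ c_1\ \gamma\ a_2\ \beta\ c_2\ \gamma\ \cdots\ \gamma\ a_k\ \beta\ c_k=t$$
and let $u=g_k(a_1,c_1,\ldots,a_k,c_k)$. Replacing each $c_j$ by $a_j$ shows that $u\,\beta\,s$. Replacing each $a_{j+1}$ by $c_j$ shows that $u\,\gamma\,s\tau(t)$. So $A$ is switching, and Proposition \ref{criterion} applies.

(ii) Let $\{0,\ldots,4\}\subseteq X\subseteq C_N$. The set $A(X)$ of elements with position in $X$ is a subuniverse of both $A_N$ and $A_\infty$. If $X$ has fewer than $N$ elements greater than $4$, then the two induced algebras coincide by Lemma \ref{switch}(iii). Every set of fewer than $N$ elements of $A_N$ lies in such an $A(X)$.

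(iii) Any $r$ elements of $A_\infty$ lie in a finite subalgebra $A(X)$, where $X$ has at most $r$ elements greater than $4$. By Lemma \ref{switch}(iii), the operations $g_k$ of $A(X)$ can be computed using $\Gamma_{r+1}$. So $A(X)$ is determined up to isomorphism by the list of the values $K_s$, $\psi(s)$ and $b_i(s),d_i(s),u_i(s)$ for $i\leq r+1$, as $s$ runs through $X$ in increasing order. There are finitely many such lists. Therefore the $r$-generated free algebra of $\V$ embeds into a finite product of finite algebras.
\end{proof}

\begin{proposition}\label{failure}
If $N$ is finite then $\Con(A_N)$ does not satisfy $\varepsilon$.
\end{proposition}

\begin{proof}
Let $T\in\{0,P,Q\}$. Let $(L_s)_{s\in C_N}$ be an increasing family of subgroups of $M$ that is constant on the blocks of $T$ and satisfies $K_s\subseteq L_s$. We define an equivalence $\Theta(T,L_s)$ on $A_N$ by relating $(s,a)$ and $(t,b)$ when $s\,T\,t$ and $a-b\in L_s$. It is compatible with the product and with $m$. By Lemma \ref{switch}(i) it is compatible with every $g_k$, and it is compatible with $\tau$ provided that
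\begin{equation}\label{tau}
2L_s\subseteq L_{\psi(s)}\quad\text{for every }s\in C_N.
\end{equation}

Let $p(s)$ and $q(s)$ be the largest elements of the $P$-block and of the $Q$-block of $s$. We put
\begin{equation}\label{seven}
\begin{aligned}
\alpha&=\Theta(0,M),&\qquad\beta&=\Theta(P,K_{p(s)}),\\
\zeta_i&=\Theta(0,H_i+K_s),&\qquad\gamma&=\Theta(Q,K_{q(s)}).
\end{aligned}
\end{equation}
Condition \eqref{tau} is clear for $\alpha$, and for $\zeta_i$ it follows from $2K_s\subseteq K_{\psi(s)}$. For $\beta$ and $\gamma$ we have $2L_s=0$ unless $s\geq\omega+4$, and in that case $L_{\psi(s)}\supseteq K_4=2M$. So these seven relations are congruences.

Every $(s,a)$ is connected to $(\omega+5,a)=(\omega+5,0)$ by steps in $\beta\cup\gamma$. Hence $\beta\vee\gamma=1$ and $\sigma=\alpha$. On the other hand, $\alpha\vee\gamma\leq\Theta(Q,M)$ and $P\wedge Q=0$, so we obtain in turn
$$\beta\wedge(\alpha\vee\gamma)\leq\Theta(0,K_{p(s)}),\quad
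\delta\leq\Theta(Q,K_{pq(s)}),\quad
\beta\vee(\alpha\wedge\delta)\leq\Theta(P,K_{pqp(s)}).$$
Since $pqp(0)=3$ and $K_3=0$, the congruence $\rho$ restricts to equality on the $\alpha$-block $\{0\}\times M$. Restriction to this block is a lattice homomorphism on $[0,\alpha]$, and it maps $\rho\vee(\sigma\wedge\zeta_i)$ to the coset relation of $H_i$. So $\varepsilon$ fails by Lemma \ref{fano lemma}.
\end{proof}

We can now answer Gr\"atzer's question.

\begin{theorem}\label{main}
The varieties satisfying the congruence identity $\varepsilon$ do not form a Mal'cev class. Moreover, no Mal'cev condition is equivalent to $\varepsilon$ among locally finite varieties.
\end{theorem}

\begin{proof}
Assume that some Mal'cev condition is equivalent to $\varepsilon$ among locally finite varieties. By Proposition \ref{limit}(i) and (iii), the variety $\V(A_\infty)$ satisfies one of the strong Mal'cev conditions of which it is the disjunction. This is witnessed by finitely many identities of $\V(A_\infty)$. By Proposition \ref{limit}(ii) they hold in the finite algebra $A_N$ for $N$ large enough. Then the locally finite variety $\V(A_N)$ satisfies $\varepsilon$, contradicting Proposition \ref{failure}.
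\end{proof}

\section{Two refinements}

\subsection{Identities in three variables}

The free lattice on two generators is distributive. So an identity in two variables either holds in all lattices or fails in the two-element lattice, and in both cases it defines a strong Mal'cev class. We show that three variables are enough for Theorem \ref{main}, by a reduction that applies to every lattice identity.

Consider the following terms in the variables $\xi_1,\xi_2,\xi_3$:
$$\mu=\bigvee_{i<j}(\xi_i\wedge\xi_j),\qquad\nu=\bigwedge_{i<j}(\xi_i\vee\xi_j).$$
For a word $w$ over the alphabet $\{1,2,3\}$ we define a term $\Phi_w$ recursively by
$$\Phi_\emptyset=\mu,\qquad\Phi_{iw}=\nu\wedge(\xi_i\vee\Phi_w).$$
In every lattice $\mu\leq\Phi_w\leq\nu$. Given a lattice identity $\lambda$ in $n$ variables, let
$$w_j=(12)^{2j}(13)^{2(n-j)}\qquad(1\leq j\leq n),$$
and let $\lambda^*$ be the identity obtained from $\lambda$ by substituting $\Phi_{w_j}$ for the $j$th variable.

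In this subsection we regard constants as constant unary operations. Fix a signature with a constant $o$, and a set of identities $\Sigma$ which includes the identities saying that these unary operations are constant. Add a binary symbol $*$ and a ternary symbol $m'$. Let $\Sigma^*$ consist of:
\begin{itemize}
\item[(a)] the identities \eqref{maj} for $o$ and $m'$.
\item[(b)] The identities $x*x\approx x$ and $x*y\approx x*o(y)$.
\item[(c)] For every old operation symbol $f$, the identities
$$o(f(x_1,\ldots,x_r))\approx o(f(o(x_1),\ldots,o(x_r))),\qquad o(f(x,\ldots,x))\approx o(x).$$
\item[(d)] For every identity $t\approx t'$ of $\Sigma$, with variables $x_1,\ldots,x_r$, the identity
$$(\cdots(t*x_1)*\cdots)*x_r\approx(\cdots(t'*x_1)*\cdots)*x_r.$$
\end{itemize}

We use two kinds of models of $\Sigma^*$. A model $A$ of $\Sigma$ becomes one by setting $x*y=x$ and $m'(x,y,z)=o(x)$. A distributive lattice becomes one if $m'$ is the median and every other operation is the join of its arguments.

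\begin{proposition}\label{reduction}
Let $\lambda$ be a lattice identity. Then:
\begin{itemize}
\item[(i)] if $\Mod(\Sigma)$ satisfies $\lambda$ then $\Mod(\Sigma^*)$ satisfies $\lambda^*$.
\item[(ii)] There is a finite distributive lattice $D$, depending only on $\lambda$, such that $\Con(A\times D)$ fails $\lambda^*$ whenever $A\in\Mod(\Sigma)$ and $\Con(A)$ fails $\lambda$.
\end{itemize}
In particular, $\Mod(\Sigma)$ satisfies $\lambda$ if and only if $\Mod(\Sigma^*)$ satisfies $\lambda^*$.
\end{proposition}

\begin{proof}
(i) In a model of $\Sigma^*$ the fibres of $o$ are closed under the old operations, by (a) and (c). If $x$ and $y$ lie in the same fibre then $x*y=x*o(x)=x$ by (b). So by (d) every fibre is a model of $\Sigma$. The terms $\mu$ and $\nu$ agree in distributive lattices. By Lemma \ref{fibres}(ii) the interval $[\mu,\nu]$ embeds into a product of congruence lattices of models of $\Sigma$, and therefore it satisfies $\lambda$.

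(ii) Let $W$ consist of the words $w_1,\ldots,w_n$ and of the three words $v_{ij}=(ij)^{2n+1}$ for $1\leq i<j\leq3$. In each of these words consecutive letters are distinct. Comparing lengths, and the numbers of occurrences of $2$ and of $3$, we see that for every $j$ and every letter $i$,
\begin{equation}\label{words}
\text{$w_j$ is the only word in $W$ that is a subsequence of $w_ji$.}
\end{equation}

Let $D=\prod_{w\in W}\{0,\ldots,\ell(w)\}$, where $\ell(w)$ is the length of $w$. For a letter $i$, consider the equivalence on the factor indexed by $w$ that pairs $r-1$ with $r$ whenever the $r$th letter of $w$ is $i$. Let $T_i$ be the product of these equivalences. It is a lattice congruence of $D$. We write $p_i(s)$ for the largest element of the $T_i$-block of $s$, and for a word $v=i_1\ldots i_l$ we put $s(v)=p_{i_l}\cdots p_{i_1}(0)$. The $w$-coordinate of $s(v)$ is the length of the longest prefix of $w$ that is a subsequence of $v$.

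Suppose that $\lambda$ fails at $\theta_1,\ldots,\theta_n\in\Con(A)$. For $s\in D$ let $\kappa_s=1$ if some coordinate of $s$ indexed by a word $v_{ij}$ is maximal. Otherwise let $\kappa_s$ be the join of those $\theta_j$ for which the $w_j$-coordinate of $s$ is maximal. The family $(\kappa_s)$ is increasing, and by \eqref{words} we have
\begin{equation}\label{values}
\kappa_{s(w_ji)}=\theta_j\quad\text{for every $j$ and every letter $i$.}
\end{equation}

Let $T$ be a lattice congruence of $D$, and let $(\eta_s)_{s\in D}$ be an increasing family of congruences of $A$ that is constant on the blocks of $T$. Let $\Theta(T,\eta_s)$ relate $(a,s)$ and $(b,t)$ when $s\,T\,t$ and $a\,\eta_s\,b$. This is a congruence of $A\times D$, since $m'$ is constant on $A$ and all the other operations are joins on $D$. We evaluate $\lambda^*$ at
$$\xi_i=\Theta(T_i,\kappa_{p_i(s)})\qquad(i=1,2,3).$$

Starting from any $s\in D$, we can make the $v_{ij}$-coordinate maximal by steps in $T_i\cup T_j$. So $\xi_i\vee\xi_j$ collapses every set $A\times\{s\}$. Each covering pair of a factor of $D$ carries only one letter, so $T_i\wedge T_j=0$ for $i\neq j$ and $\bigwedge_{i<j}(T_i\vee T_j)=0$. Therefore
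$$\nu=\Theta(0,1),\qquad\mu=\Theta(0,\mu_s),\quad\text{where }\ \mu_s=\bigvee_{i<j}(\kappa_{p_i(s)}\wedge\kappa_{p_j(s)})\geq\kappa_s.$$

If $\eta_s\geq\kappa_s$ for every $s$, then $\xi_i\vee\Theta(0,\eta_s)=\Theta(T_i,\eta_{p_i(s)})$, because $\xi_i$ relates $(a,s)$ to $(a,p_i(s))$. Hence
$$\nu\wedge\big(\xi_i\vee\Theta(0,\eta_s)\big)=\Theta(0,\eta_{p_i(s)}).$$
Applying this once for each letter of $w$, we find that $\Phi_w$ restricts to $\mu_{s(w)}$ on the $\nu$-block $A\times\{0\}$. By \eqref{values} we have $\mu_{s(w_j)}=\theta_j$. Restriction to this block is a lattice homomorphism on $[0,\nu]$, so $\lambda^*$ fails.
\end{proof}

\begin{theorem}\label{three}
The three-variable congruence identity $\varepsilon^*$ is not equivalent to any Mal'cev condition, even among locally finite varieties.
\end{theorem}

\begin{proof}
Let $o$ be the neutral element of the monoid, and let $D$ be given by Proposition \ref{reduction}(ii) for $\lambda=\varepsilon$. The variety $\V(A_\infty\times D)$ is the join of two locally finite varieties, so it is locally finite. It satisfies $\varepsilon^*$ by Propositions \ref{limit}(i) and \ref{reduction}(i). By Proposition \ref{limit}(ii), its identities in fewer than $N$ variables hold in the finite algebra $A_N\times D$. By Proposition \ref{failure}, and Proposition \ref{reduction}(ii) applied to the identities of $A_N$, the lattice $\Con(A_N\times D)$ fails $\varepsilon^*$. We conclude as in Theorem \ref{main}.
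\end{proof}

\subsection{Finitely presented varieties}

A {\it finite presentation} is a finite set of identities in a finite signature. We now replace the operations $g_k$ by a single operation acting on lists, and we let a computable function control the lengths of the lists on which it works.

Let $f\colon\NN\to\NN$ be given by a primitive recursive definition. This is a finite set of equations, true in $\NN$, in the symbols $0$, $x^+$ (successor), $f$ and some auxiliary function symbols. Write $\overline n$ for the numeral of $n$. Each equation $f(\overline n)\approx\overline{f(n)}$ follows from the instances of the definition in which the variables are replaced by numerals.

We add these symbols to the signature of $\B$, together with new symbols $\num$, $\cons$, $\diag$, $\link$ and $g$. The finite presentation $\Sigma_f$ consists of the axioms of $\B$, the equations defining $f$ with every variable $x$ replaced by $\num(x)$, and the identities
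\begin{gather}
\num(0)\approx0,\qquad\num(x^+)\approx x^+,\label{num}\\
\diag(0)\approx0,\qquad\diag(\cons(x,y,w))\approx\cons(x,x,\diag(w)),\label{diag}\\
\link(0,x,y,w)\approx\cons(x,y,0),\label{link0}\\
\link(z^+,x,y,\cons(u,v,w))\approx\cons(x,v,\link(z,v,y,w)),\label{link1}\\
g(x,y,\diag(w))\approx x^4,\label{g0}\\
g(x,y,\link(f(z),x,y,w))\approx x^4\,\tau(y^4).\label{g1}
\end{gather}
We think of $0$ also as the empty list, and of $\cons(x,y,w)$ as the list $w$ with the pair $(x,y)$ put in front. By \eqref{num}, the presentation $\Sigma_f$ implies $f(\overline n)\approx\overline{f(n)}$ for every $n$.

\begin{proposition}\label{unbounded}
The following are equivalent:
\begin{itemize}
\item[(i)] $f$ is unbounded.
\item[(ii)] $\Mod(\Sigma_f)$ satisfies $\varepsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $A\in\Mod(\Sigma_f)$, let $\beta,\gamma\in\Con(A)$, and let $s,t$ be idempotents joined by a path
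$$s=a_0\ \beta\ c_0\ \gamma\ a_1\ \beta\ c_1\ \gamma\ \cdots\ \gamma\ a_k\ \beta\ c_k=t.$$
By repeating $t$ we can assume that $k=f(n)$ for some $n$. Let $w\in A$ be the list $(a_0,c_0),\ldots,(a_k,c_k)$, built from $0$ using $\cons$. By \eqref{diag}, the element $\diag(w)$ is the list $(a_0,a_0),\ldots,(a_k,a_k)$, so it is $\beta$-related to $w$. By \eqref{link0} and \eqref{link1}, the element $\link(f(\overline n),s,t,w)$ is the list $(a_0,c_0),(c_0,c_1),\ldots,(c_{k-1},c_k)$, so it is $\gamma$-related to $w$. Now \eqref{g0} and \eqref{g1} give
$$s\ \beta\ g(s,t,w)\ \gamma\ s\tau(t).$$
So $A$ is switching, and Proposition \ref{criterion} applies.

(ii) $\Rightarrow$ (i) Assume that $f$ is bounded by $k$, and let $N=k+3$. We construct a model of $\Sigma_f$ whose congruence lattice fails $\varepsilon$.

Consider the distributive lattice $E=\NN\times(C_N\times C_N)^\NN$. It becomes a member of $\B$ if the product is the join, $m$ is the median, and $\tau$ is constantly equal to the least element. Let $A=A_N\times E$, at first as a member of $\B$. An element $x\in A$ has a component in $A_N$, whose position we denote by $|x|$, a {\it number} in $\NN$, and a {\it sequence} $R_x$ of pairs. We identify a number or a sequence with the element of $A$ that has this component and whose other components are neutral.

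The symbols $0$, $x^+$, $f$ and the auxiliary symbols read the numbers of their arguments and return the intended number. The operation $\num$ returns the number of its argument. If $R_w=((s_j,t_j))_{j\in\NN}$ and $z$ has number $l$, we define
\begin{align*}
\cons(x,y,w)&=\big((|x|,|y|),(s_0,t_0),(s_1,t_1),\ldots\big),\\
\diag(w)&=\big((s_0,s_0),(s_1,s_1),\ldots\big),\\
\link(z,x,y,w)&=\big((|x|,t_0),(t_0,t_1),\ldots,(t_{l-1},|y|),(0,0),(0,0),\ldots\big).
\end{align*}
For $l=0$ the last sequence is $((|x|,|y|),(0,0),(0,0),\ldots)$. Finally, $g(x,y,w)$ has the same $E$-component as $x$, and its $A_N$-component is $(\Gamma_N(|x|,|y|,R_w),0)$.

The equations for $f$ and the identities \eqref{num}--\eqref{link1} hold by construction, and \eqref{g0} follows from Lemma \ref{switch}(ii). The sequence $\link(f(z),x,y,w)$ contains a path from $|x|$ to $|y|$ and has at most $k+2<N$ distinct non-zero entries. So \eqref{g1} follows from Lemma \ref{switch}(iii) and (iv). Thus $A\in\Mod(\Sigma_f)$.

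For $T\in\{0,P,Q\}$, let $\widetilde T$ relate two elements of $E$ when their numbers are equal and their sequences are $T$-related entry by entry. If $\Theta(T,L_s)$ is one of the seven congruences in \eqref{seven}, then $\Theta(T,L_s)\times\widetilde T$ is a congruence of $A$. Indeed, it is a product congruence for the operations of $\B$. The arithmetical operations depend only on the numbers. The operations $\cons$, $\diag$ and $\link$ copy positions and entries in a pattern that depends only on the numbers. The operation $g$ is compatible by Lemma \ref{switch}(i).

Meets and joins of product equivalences on $A_N\times E$ are computed in each factor separately. So, by the proof of Proposition \ref{failure}, the identity $\varepsilon$ fails at these seven congruences of $A$.
\end{proof}

\begin{theorem}\label{complexity}
The set of finite presentations $\Sigma$ such that $\Mod(\Sigma)$ satisfies $\varepsilon$ (resp. $\varepsilon^*$) is $\Pi^0_2$-complete. In particular, neither identity is equivalent to a recursively enumerable disjunction of strong Mal'cev conditions among finitely presented varieties.
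\end{theorem}

\begin{proof}
That $\Mod(\Sigma)$ satisfies a given strong Mal'cev condition is witnessed by finitely many terms and equational proofs. This relation is therefore recursively enumerable, and both sets are $\Pi^0_2$ by Theorem \ref{PW}.

Given a Turing machine, let $f(n)$ be the number of inputs less than $n$ on which it halts within $n$ steps. A primitive recursive definition of $f$ can be computed from the machine, and $f$ is unbounded if and only if the machine halts on infinitely many inputs. The latter property is $\Pi^0_2$-complete \cite[Chapter IV]{Soa}. By Propositions \ref{unbounded} and \ref{reduction}, the finite presentations $\Sigma_f$ and $\Sigma_f^*$ give the required reductions. The last claim holds because a $\Pi^0_2$-complete set is not recursively enumerable.
\end{proof}

The algebras $A_N$ have infinitely many basic operations. The same construction shows that this is not the reason why $\varepsilon$ has no Mal'cev condition.

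\begin{corollary}
Neither $\varepsilon$ nor $\varepsilon^*$ is equivalent to a Mal'cev condition among varieties of finite signature.
\end{corollary}

\begin{proof}
Let $\Sigma$ consist of the axioms of $\B$, the identities \eqref{num}--\eqref{g0}, and all the identities obtained from \eqref{g1} by replacing $f(z)$ with a numeral. The proof of Proposition \ref{unbounded} shows that $\Mod(\Sigma)$ satisfies $\varepsilon$, and that $\Mod(\Sigma_0)$ fails $\varepsilon$ for every finite $\Sigma_0\subseteq\Sigma$. By compactness, a strong Mal'cev condition that holds in $\Mod(\Sigma)$ holds in some $\Mod(\Sigma_0)$. This proves the claim for $\varepsilon$.

Every finite subset of $\Sigma^*$ is contained in some $\Sigma_0^*$, so the claim for $\varepsilon^*$ follows in the same way from Proposition \ref{reduction}.
\end{proof}

Our examples rely on abelian congruences. We do not know whether a congruence identity that implies congruence meet-semidistributivity always defines a Mal'cev class.

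\end{document}
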